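\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\epsilon}

\title{Hyperbolicity of polynomials with rational generating functions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of determining which functions $1/(Q(t)+zt^r)$ generate polynomials with only real zeros, and show that it has no effective solution, even for $r=1$ and $Q$ of bounded degree. For every recursively enumerable set $S\subset\N$ we construct $Q\in\Z[t,a]$ with the following property. If $a\notin S$, every polynomial generated by $1/(Q(t,a)+zt)$ has only real zeros. If $a\in S$, the number of non-real zeros is unbounded. In particular, no algorithm decides whether all finite sections of a banded Toeplitz matrix with integer entries have real spectrum.\\
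\textbf{MSC:} 30C15, 26C10, 03D35, 15B05
\end{abstract}

\section{Introduction}

A real polynomial is called hyperbolic if all of its zeros are real. Since Sturm, it has been possible to recognize such a polynomial from its coefficients by a finite computation. Much of the later theory seeks equally complete answers for infinite families of polynomials. The models are the description of multiplier sequences by P\'olya and Schur \cite{ps}, and that of all linear hyperbolicity preservers by Borcea and Br\"and\'en \cite{bb}. In both, the answer is read off from a generating function.

Among the simplest infinite families are those given by
\begin{equation}\label{gen}
\sum_{m=0}^\infty P_m(z)t^m=\frac1{Q(t)+zt^r},\qquad Q\in\R[t],\quad Q(0)\ne0 .
\end{equation}
The limit points of their zeros are described by theorems of Beraha, Kahane and Weiss \cite{bkw} and of Sokal \cite{sokal}, but exact reality is more delicate. Forg\'acs and Tran proved that $P_m$ is hyperbolic for large $m$ when $Q=(1-t)^n$ \cite{ft1}, and then whenever $Q$ has only positive zeros \cite{ft2}; see \cite{ft3} for more general denominators. Br\"and\'en and Saud Maia Leite \cite{bl} obtained hyperbolicity for all $m$ when $Q$ has only positive zeros, answering a question from \cite{ft1}. For four-term recurrences, Tran and Zumba \cite{tz} found a necessary and sufficient condition, which consists of polynomial inequalities in the coefficients.

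When $r=1$ and $Q=\sum_k c_kt^k$, we have
\begin{equation}\label{toep}
P_m(z)=(-1)^mc_0^{-m-1}\det\big(zI+(c_{i-j+1})_{i,j=1}^m\big),
\end{equation}
so the question is whether all finite sections of a banded Toeplitz matrix have real spectrum. Shapiro and \v Stampach \cite{ss} proposed a geometric criterion for this, whose proof was withdrawn in an erratum. De Bruijn and Hiltunen \cite{dh}, who report that counterexamples to that criterion have been announced, characterize reality of the \emph{limiting} spectrum under a root separation hypothesis.

Behind these works lies the problem of characterizing the $Q$ for which the sequence \eqref{gen} is hyperbolic, or eventually hyperbolic. Our main result shows that this problem can express every instance of the halting problem. We write $\N=\{1,2,\dots\}$.

\begin{thm}\label{main}
Let $S\subset\N$ be recursively enumerable. There is a polynomial $Q\in\Z[t,a]$ such that, for every $a\in\N$, we have $Q(0,a)\neq0$ and the polynomials generated by
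\[
\sum_{m=0}^\infty P_m(z)t^m=\frac1{Q(t,a)+zt}
\]
behave as follows.
\begin{itemize}
\item[(i)] If $a\notin S$, then $P_m$ has $m$ distinct real zeros for every $m\ge0$. These zeros lie in a bounded interval independent of $m$, and their union is dense in it.
\item[(ii)] If $a\in S$, then the number of non-real zeros of $P_m$ is unbounded.
\end{itemize}
\end{thm}

Take $r=1$ in \eqref{gen} and restrict to $\deg Q\le d$. Let $\mathcal H_d\subset\mathcal E_d\subset\mathcal B_d$ be the sets of $Q$ for which, respectively, every $P_m$ is hyperbolic, $P_m$ is hyperbolic for all large $m$, and the number of non-real zeros of $P_m$ is bounded.

\begin{cor}\label{cor}
There is an integer $d$ such that, whenever $\mathcal H_d\subset\mathcal X\subset\mathcal B_d$, the set $\mathcal X$ is not semialgebraic and $\mathcal X\cap\Z[t]$ is not recursively enumerable. In particular:
\begin{itemize}
\item[(i)] Membership of $Q\in\Z[t]$ in each of $\mathcal H_d$, $\mathcal E_d$ and $\mathcal B_d$ is undecidable.
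\item[(ii)] It is undecidable whether all finite sections of an integer Hessenberg Toeplitz matrix with $d+1$ diagonals have real spectrum.
\item[(iii)] If ZFC is consistent, there is a $Q\in\Z[t]$ for which it is true, but not provable in ZFC, that every $P_m$ is hyperbolic.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to a non-recursive $S$ and let $d=\deg_tQ$. Then $\{a\in\N:Q(\cdot,a)\in\mathcal X\}=\N\setminus S$. This set is not recursively enumerable. It is therefore neither finite nor cofinite, as it would be if $\mathcal X$ were semialgebraic. Part (i) follows, and (ii) follows from \eqref{toep}. For (iii), a non-real zero can be certified by a finite computation. So the $Q\in\Z[t]$ which provably lie in $\mathcal H_d$ form a recursively enumerable subset of $\mathcal H_d\cap\Z[t]$, and it must be a proper subset.
\end{proof}

The function $1/(Q(t^r)+zt^r)$ generates the same polynomials, interspersed with zero polynomials. If we count the latter as hyperbolic, as in \cite{ft1}, the problem is thus undecidable for every $r\ge1$. The degree $d$ furnished by our proof is very large, and we have not estimated it.

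We count real zeros by the method of Forg\'acs and Tran: we parametrize $z$ by the argument of the two smallest zeros of the denominator, and look for sign changes. The use of trigonometric functions to simulate integer unknowns goes back to Richardson \cite{rich}, and coding a tuple by the digits of one number is standard in work on Hilbert's tenth problem \cite{mat}. A different reduction of that problem to a question on linear recurrences appears in \cite{kkow}. The new ingredient is a denominator with a great many further zeros which, near $z=0$, have almost exactly the modulus of the two smallest ones. Each contributes very little to $P_m$. Together they can overturn the sign of the main term, and they do so precisely when a given Diophantine equation is solvable.

Section \ref{prelim} carries out the Diophantine encoding and constructs a model denominator. In Section \ref{proof} we first treat the model (Proposition \ref{special}), then its perturbations (Proposition \ref{general}), and finally pass to integer coefficients. Section \ref{open} lists some open problems.

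\section{Preliminaries}\label{prelim}

Fix the set $S$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}, there is a polynomial $F\in\Z[y_1,\dots,y_p]$ such that $a\in\N$ lies in $S$ if and only if $F$ has a zero $y\in\Z^p$ with $y_1=a$. We begin by expressing this through a cosine sum.

\begin{lem}\label{dioph}
There are an even integer $K>0$, a number $x_0>0$ and a finite sum
\[
H(s,x,w)=\sum_l\gamma_l\cos\big(s\,g_l(x,w)\big),\qquad \gamma_l\in\Q,\quad g_l\in\Q[x,x^{-1},w],
\]
such that $H\ge0$ for real arguments, $H(0,x,w)=2^K$, and the following hold for every $a\in\N$.
\begin{itemize}
\item[(i)] If $a\notin S$, then $H(s,x,1/a)\ge x^K$ whenever $0<|x|\le x_0/a$ and $|s|\le|x|^{-3}$.
\item[(ii)] If $a\in S$, then $H(s,x,1/a)\le x^K/2$ along a sequence with $x\to0^+$ and $s\to2\pi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta\ge1$ bound the degree of $F$, and put $F^*(y_0,y)=y_0^\Delta F(y/y_0)$. Set $\nu=p+2\Delta+5$ and $K=2\nu$. Let $T$ be the Taylor polynomial of $\arcsin$ of order $K$, so that $T$ is odd and $T(\sin u)=u+\OO(|u|^{K+1})$. Define
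\[
R_k=T(\sin(sx^{-k})),\qquad R_*=T(\sin(swx)),\qquad Y_k=R_{-1}R_k-R_{-2}R_{k+1},
\]
and
\begin{align*}
H={}&\frac{\sin^2(sx^\nu)}{100}+\Big(1+\cos\frac s2\Big)^K+\sum_{k=1}^{p+1}\big(1-\cos(sx^{-k})\big)^K\\
&+Y_0^2+(R_*Y_1-R_{-1}Y_{-1})^2+F^*(Y_{-1},Y_1,\dots,Y_p)^2 .
\end{align*}
This function is non-negative, even in $s$, and equal to $2^K$ at $s=0$. The product formulas for sines and cosines put it in the required form.

(i) Suppose that $H<x^K$ at a point of the stated range, with $s\geq0$ and $w=1/a$. We show that $a\in S$ if $x_0$ is small; the implied constants depend only on $F$. Each term of $H$ is less than $x^K$. As $sx^\nu$ is small, the first term gives $s\le11$, and then the second gives $s=2\pi+\OO(|x|^{1/2})$. For $-2\le k\le p+1$ write
\[
sx^{-k}=2\pi m_k+u_k,\qquad m_k\in\Z,\quad|u_k|\le\pi .
\]
Then $m_{-2}=m_{-1}=0$ and $m_0=1$, and by the third term every $u_k$ is $\OO(|x|^{1/2})$. Hence $R_k=u_k+\OO(|x|^\nu)$, and
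\begin{equation}\label{digits}
Y_k=sx\,u_k-sx^2u_{k+1}+\OO(|x|^\nu)=2\pi sx^2\Big(m_{k+1}-\frac{m_k}x\Big)+\OO(|x|^\nu),\qquad-1\le k\le p .
\end{equation}
Since $|Y_0|<|x|^\nu$, we get $1/x=m_1+\OO(|x|^{\nu-2})$. Consider the integers $y_{-1}=1$ and $y_k=m_{k+1}-m_1m_k$, $1\le k\le p$. As $m_k=\OO(|x|^{-p})$ for $k\le p$, equation \eqref{digits} gives
\[
Y_k=2\pi sx^2\big(y_k+\OO(|x|^{2\Delta+3})\big),\qquad k=-1,1,\dots,p .
\]
Also $y_k=\OO(1/|x|)$, because $Y_k=\OO(|x|)$. Consequently
\[
R_*Y_1-R_{-1}Y_{-1}=2\pi s^2x^3\big(wy_1-1+\OO(x^2)\big),\qquad
F^*(Y_{-1},Y_1,\dots,Y_p)=(2\pi sx^2)^\Delta\big(F(y)+\OO(|x|)\big).
\]
Both quantities are smaller than $|x|^\nu$ in modulus. Thus $y_1-a=\OO(ax^2)=\OO(x_0^2)$ and $F(y)=\OO(x_0)$. These are integers, so they vanish if $x_0$ is small.

(ii) Let $F(y)=0$ and $y_1=a$. Take $1/x$ to be a large positive integer and $s=2\pi(1+\sum_{k=1}^py_kx^{k+1})$. In the above notation $u_k=\OO(x)$, $m_1=1/x$, and $m_{k+1}-m_k/x=y_k$ for $1\le k\le p$. Now \eqref{digits} holds with error $\OO(x^{K+1})$, so all terms of $H$ but the first are $\OO(x^{2K})$. The first is asymptotic to $4\pi^2x^K/100$, and $4\pi^2/100<1/2$.
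\end{proof}

Choose $\mu\in\N$ with $\mu\gamma_l\in6\Z$ for all $l$. There are then finite lists $\GG_1,\GG_3$, with repetitions allowed, such that
\begin{equation}\label{lists}
-\mu H=2\sum_{g\in\GG_1}\cos(sg)-6\sum_{g\in\GG_3}\cos(sg).
\end{equation}
Let $J=2|\GG_1|+6|\GG_3|$, let $D\geq0$ be an integer such that every $x^Dg$ is a polynomial, and put
\[
M=2K+2D+6,\qquad N=M+K+2 .
\]
Note that $N$ is even and $2(M-1-D)\ge N+1$.

We next specify where the additional zeros of the denominator will be, and how they will move. Let $A\in\N$, and let $L$ be a multiple of $4A$ which is large in terms of $A$. Set
\[
L_l=5^lL\quad(1\le l\le A),\qquad\eps=1/L_A,\qquad q=100L_A+1 .
\]
We define a finite family of \emph{nodes} $\theta_j\in(2\pi/q)\Z$, each with a \emph{weight} $\eps_j$ and a \emph{phase} $\psi_j(\xi)$. The phases depend on two parameters $\beta,w\in[0,1]$, and we write $x=\beta\xi$.
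\begin{itemize}
\item For $1\le l\le A$, the nodes of \emph{level} $l$ form two blocks. The first consists of the angles
\[
\frac{2\pi L_A}q\Big(3+\frac lA+\frac k{L_l}\Big),\qquad0\le k<\frac{L_l}{2A},
\]
and the second of their doubles. They have weight $\eps_j=1/L_l$ and phase $\eps_j\xi$, with one exception: one \emph{marked} node in the second block of level $A$ has phase $\eps\xi\big(1+\mu x^K/(K+1)\big)$.
\item For $k\in\{1,3\}$ and each $g\in\GG_k$ there are two \emph{coding} nodes, with weight $k\eps$ and phases $\eps\big(k\xi\pm x^Mg(x,w)\big)$. The coding nodes form one block of consecutive multiples of $2\pi/q$, starting at $20\pi L_A/q$.
\end{itemize}
Each level has total weight $1/A$, and the coding nodes have total weight $J\eps$. Moreover $\psi_j\in\Q[\xi,\beta,w]$ and $\psi_j=\eps_j\xi+\OO(\xi^2)$, with $\psi_j=\eps_j\xi$ when $\beta=0$. The additional zeros will contribute the sum
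\[
\Sigma_n(\xi)=\sum_j\psi_j'(\xi)\sin\big(n\theta_j+n\psi_j(\xi)\big),
\]
which competes with a main term of amplitude close to $1$. We write $\Sigma_n^0$ for this sum when $\beta=0$.

\begin{lem}\label{sigma}
If $L$ is large in terms of $A$, then $|\Sigma_n^0(\xi)|\le1-\eps$ for all $n\in\N$ and $\xi\in\R$. Moreover, there are $\xi_0,C>0$ such that
\[
|\Sigma_n(\xi)|\le1+Cn|\xi|^{N+1}
\]
whenever $a\notin S$, $w=1/a$, $0<\beta\le1/a$ and $0<|\xi|\le\xi_0$.
\end{lem}

\begin{proof}
Throughout, either $\beta=0$ or $|\xi|$ is small. Suppose first that $q\nmid n$. The first block of level $A$ has $k_0=L_A/(2A)$ nodes, and contributes at most $\eps|\sin(k_0v)/\sin v|$ in modulus, where $v=\pi\operatorname{dist}(n/q,\Z)\in[\pi/q,\pi/2]$. The quotient is at most $k_0/2$ in modulus for $v\ge\pi/k_0$, and is positive and decreasing on $(0,\pi/k_0)$. Since $k_0/q\to1/(200A)$, the contribution is at most $(1-\eta)/(2A)$, with $\eta>0$ depending only on $A$. Bounding every other term by $|\psi_j'|$, we obtain
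\[
|\Sigma_n|\le1-\frac{\eta}{2A}+(J+1)\eps\le1-\eps .
\]

Now let $q\mid n$, and put $\varphi=n\eps\xi$ and $s=n\eps x^M$. The two coding nodes belonging to $g\in\GG_k$ contribute
\[
2\eps k\sin(k\varphi)\cos(sg)+2\eps\cos(k\varphi)\sin(sg)\,\frac{d}{d\xi}(x^Mg).
\]
We use \eqref{lists}, the identity $\sin3\varphi=\sin\varphi\,(4\cos^2\varphi-1)$, and the bound $|\cos3\varphi|\le3|\cos\varphi|$. The total contribution of the coding nodes becomes
\begin{equation}\label{coding}
\eps\sin\varphi\,\big(-\mu H(s,x,w)+4X\cos^2\varphi\big)+\OO\big(|x|^{M-1-D}|\cos\varphi|\big),
\end{equation}
where $X=6\sum_{g\in\GG_3}\cos(sg)$. Here $|X|\le J$ and $0\le\mu H\le J$. When $\beta=0$, each $sg$ is to be read as $0$, and $H$ as $2^K$.

The first block of level $A$ contributes $(\sin\varphi)/(2A)$. Since $|\sin\varphi|\le1-\frac12\cos^2\varphi$, for large $L$ we have
\[
|\sin\varphi|\,\Big|\frac1{2A}-\eps\mu H+4\eps X\cos^2\varphi\Big|\le\frac1{2A}-\eps\mu H-\frac{\cos^2\varphi}{8A}.
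\]
The last term absorbs the error in \eqref{coding}, up to $\OO(|x|^{2(M-1-D)})$. The remaining nodes contribute at most $1-1/(2A)+\eps\mu x^K$. Therefore
\[
|\Sigma_n|\le1+\eps\mu(x^K-H)+\OO(|x|^{N+1}).
\]
For $\beta=0$ this proves the first claim. For the second, Lemma \ref{dioph}(i) gives $H\ge x^K$ if $|s|\le|x|^{-3}$. Otherwise $x^K\le|s||x|^{K+3}\le n|\xi|^{N+1}$.
\end{proof}

We now turn to generating functions. By a \emph{symbol} we mean a function $b$ such that $tb(t)$ is holomorphic near the closed unit disk, real on the real axis, and non-zero at $0$. Define
\[
\frac1{b(t)-z}=\sum_{n\ge1}p_n(z)t^n .
\]
Then $p_n$ is a real polynomial of degree exactly $n-1$, depending continuously on the Taylor coefficients of $tb$. If $b=Q/t$, then $p_n(z)=P_{n-1}(-z)$.

The function $I(\rho,\theta)=\Im b(\rho e^{i\theta})/\sin\theta$ extends analytically across the zeros of $\sin\theta$. A \emph{loop} of $b$ is a positive, even, $2\pi$-periodic analytic function $\rho(\theta)$ along which $I=0$ and $\partial_\rho I\ne0$, and for which the real function
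\[
Z(\theta)=b\big(\rho(\theta)e^{i\theta}\big)
\]
satisfies $Z'(\theta)/\sin\theta<0$ everywhere. Such curves also underlie \cite{ft2,ss,dh}. By the implicit function theorem, loops are stable: if symbols converge to $b$ uniformly near the curve $\rho(\theta)e^{i\theta}$, then eventually they have loops, whose functions $\rho$ and $Z$ converge uniformly on a complex neighborhood of $\R$.

Suppose that $t(\theta)$ is a non-real simple zero of $b-Z(\theta)$. The residue of $t^{-n-1}/(b-Z)$ there is $t^{-n}(\log t)'/Z'$. When we expand the contour in Cauchy's formula for $p_n$ past $t(\theta)$ and its conjugate, the function
\[
\Phi_n(\theta)=-\tfrac12Z'(\theta)\,p_n(Z(\theta)),\qquad0<\theta<\pi,
\]
therefore picks up the term
\begin{equation}\label{res}
\Re\big(t(\theta)^{-n}(\log t(\theta))'\big).
\end{equation}
Separating the term which belongs to $t=\rho e^{i\theta}$, we define $W_n$ by
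\begin{equation}\label{W}
\Phi_n=\rho^{-n}\Big(\sin n\theta+\frac{\rho'}\rho\cos n\theta\Big)+W_n .
\end{equation}

\begin{lem}\label{count}
(i) If $|W_n|<\rho^{-n}$ at the points $\theta=(k+\frac12)\pi/n$, $0\le k<n$, then $p_n$ has $n-1$ distinct real zeros, which separate the values of $Z$ at these points.

(ii) A real polynomial $f$ with $k$ strict local minima at which it is positive has at least $k$ non-real zeros.
\end{lem}

\begin{proof}
In (i), $\Phi_n$ has sign $(-1)^k$ at the $k$-th point, and $Z$ is decreasing. In (ii), suppose that $f$ has $k'$ real zeros, counted with multiplicity. The multiple zeros of $f$ and the local maxima of $|f|$ account for at least $k'-1$ zeros of $f'$. Hence $k'-1+k\le\deg f-1$.
\end{proof}

From now on $\theta=\pi/2+\xi$. Let $h\in\Q[t]$ be the odd polynomial with $\Im h(e^{i\theta})=\sin\theta\cos^N\theta$; note that $h(i)=0$. Put
\[
b_0(t)=t+t^{-1}+\kappa h(t).
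\]
For $\kappa=0$ this has the loop $\rho=1$, with $Z=2\cos\theta$ and $\partial_\rho I=2$. In general $I(1,\theta)=\kappa\cos^N\theta$. We may therefore fix a small rational $\kappa>0$, and then $c>0$, such that the following hold.
\begin{itemize}
\item[(B1)] $b_0$ has a loop $\rho_0$ with $\rho_0(\pi/2)=1$, $Z_0(\pi/2)=0$, $|Z_0|,|Z_0'|\le5/2$, and $\log(1/\rho_0)\ge2c\,\xi^N$ on $[0,\pi]$.
\item[(B2)] For $-3\le z\le3$, the function $b_0-z$ has exactly two zeros in $|t|\le4$, both with $|t|<3$, and
\[
\Big|\frac1{2\pi i}\oint_{|t|=4}\frac{t^{-n-1}\,dt}{b_0(t)-z}\Big|\le\frac{4^{-n}}{200},\qquad n\ge1 .
\]
\item[(B3)] $|b_0|\ge1$ on a neighborhood of $\Gamma=\{e^{i\theta}:0.1\le|\theta|\le0.8\}$.
\end{itemize}
The lower bound in (B1) comes from the mean value theorem in $\rho$. For (B2), note that the integral vanishes when $\kappa=0$.

Let $\omega_{\pm j}=e^{\pm i\theta_j}$ and $\eps_{-j}=\eps_j$, and let $\DD_{\pm j}$ be the open disk of radius $\eps_j/200$ about $\omega_{\pm j}$. The centers lie on $\Gamma$. Within a block the nodes are equally spaced, with gaps of at least $\eps_j/51$. Different blocks are separated by a distance bounded below in terms of $A$. Since $\sum\eps_j^2=\OO(1/L)$, it follows that for $L$ large in terms of $A$ the disks have disjoint closures, and
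\begin{equation}\label{sep}
\sum_{j:\ t\notin\DD_j}\frac{\eps_j^2}{|t-\omega_j|^2}\le C_0,\qquad t\in\mathbb C,
\end{equation}
with an absolute constant $C_0$. Here, and in the next proposition, $j$ takes both signs.

We say that a symbol $b$ is \emph{matched to} $(\beta,w)$ if
\begin{equation}\label{match}
b(t)-b_0(t)=\OO\big((t-i)^{N+2}\big),\qquad b\big(e^{i(\theta_j+\psi_j(\xi))}\big)=Z_0(\pi/2+\xi)+\OO(\xi^{N+2})
\end{equation}
for every node $\theta_j$. For $\beta=0$ the condition does not involve $w$. The following proposition constructs the model denominator.

\begin{prop}\label{model}
There are constants $\delta\in(0,1/400)$ and $C_1\ge1$, independent of $A$ and $L$, such that for each $A$ and all large $L$ there is a symbol $b$, matched to $\beta=0$, with the following properties. Put $u_j=(1-t/\omega_j)/(\delta\eps_j)$.
\begin{itemize}
\item[(i)] $tb$ is holomorphic except at the points $u_j=-1$. As $L\to\infty$, $tb\to tb_0$ locally uniformly on $\mathbb C\setminus\Gamma$.
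\item[(ii)] $|b/b_0-1|\le1/2$ at all points of $|t|\le4$ outside the disks $\DD_j$.
\item[(iii)] $|u_j|/C_1\le|b|\le C_1|u_j|$ on $\DD_j^+=\overline{\DD_j}\cap\{\Re u_j\ge-1/2\}$.
\end{itemize}
\end{prop}

\begin{proof}
The implied constants below are independent of $A$, $L$ and $\delta$. By \eqref{sep}, the sum of $|u_j|^{-2}$ over the disks not containing $t$ is at most $C_0\delta^2$. On compact sets disjoint from $\Gamma$ it is $\OO(1/L)$. Let
\[
\Theta=\prod_j\Big(1-\frac1{(1+u_j)^2}\Big),\qquad\chi=(1+t^2)^{N+2}.
\]
Then $\Theta=1+\OO(\delta^2)$ outside the disks, and $\Theta=u_j(u_j+2)(1+u_j)^{-2}(1+\OO(\delta^2))$ on $\DD_j$. Let $\ell$ be the real polynomial of degree less than $2N+4$ for which $\log\Theta-\ell$ vanishes to order $N+2$ at $\pm i$. Its coefficients are $\OO(1/L)$. We look for $b$ in the form
\[
b=b_0\,\Theta\exp(\chi f-\ell),
\]
which ensures the first condition in \eqref{match}. For $j>0$ let
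\[
f_j=\frac1\chi\Big(\ell+\log\frac{Z_0(\pi/2+\xi_j(t))}{b_0\Theta}\Big),\qquad\xi_j(t)=\frac{\log(t/\omega_j)}{i\eps_j},
\]
and let $f_{-j}(t)=\overline{f_j(\bar t)}$. The second condition in \eqref{match} holds if $f-f_j$ vanishes to order $N+1$ at $\omega_j$. On $|u_j|\le1/2$, the quotient under the logarithm is holomorphic, with modulus between two constant multiples of $\delta$. We take the branch of the logarithm which is principal at $u_j=0$. The first $N+1$ Taylor coefficients of $f_j$ in the variable $u_j$ are then $\OO(\log(1/\delta))$.

For $0\le k\le N$, let $E_k(u)$ be the quotient of a polynomial of degree at most $N$ by $(1+u)^{N+2}$ which satisfies $E_k(u)=u^k+\OO(u^{N+1})$ at $0$. It has real coefficients, and is $\OO(|u|^{-2})$ for $|u|\ge2$. Set
\[
f=\sum_j\sum_{k=0}^Nc_{jk}E_k(u_j).
\]
Our conditions form the linear system
\[
c_{jk}+[u_j^k]\sum_{j'\ne j}\sum_{k'}c_{j'k'}E_{k'}(u_{j'})=[u_j^k]f_j .
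\]
By \eqref{sep} and Cauchy's estimates on $|u_j|=1/2$, its matrix differs from the identity by $\OO(\delta^2)$ in the $\ell^\infty$ operator norm. For small $\delta$ it thus has a unique solution, and $c_{jk}=\OO(\log(1/\delta))$. By uniqueness $c_{-j,k}=\overline{c_{jk}}$, so $b$ is real on the real axis.

Outside the disks $f=\OO(\delta^2\log(1/\delta))$, which gives (ii) once $\delta$ is fixed small enough. With $\delta$ fixed, $f$ is uniformly bounded on $\DD_j^+$, and $|u_j+2|/|1+u_j|^2$ is bounded above and below there. This gives (iii). Finally, $\Theta\to1$, $f\to0$ and $\ell\to0$ locally uniformly off $\Gamma$, which gives (i).
\end{proof}

By (ii) and (iii), the zeros of $b$ in the closed unit disk are exactly $\pm i$ and the $\omega_{\pm j}$, and all are simple. The curve $\rho_0e^{i\theta}$ avoids $\Gamma$, so $b$ has a loop for large $L$. By \eqref{match}, $\rho-\rho_0$ and $Z-Z_0$ vanish to order $N+2$ at $\pi/2$, and hence are $o(1)|\xi|^{N+2}$ as $L\to\infty$. We may thus assume that
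\begin{equation}\label{damp}
|Z|,|Z'|\le3,\qquad\rho^{-n}\ge e^{cn\xi^N}\qquad(0\le\theta\le\pi).
\end{equation}

\section{The proof of Theorem \ref{main}}\label{proof}

We treat the case $\beta=0$ first. It fixes $A$ and $L$, and it is the step which controls every index $n$, rather than only the large ones. The reason for having many levels appears here. The residue at a node of weight $\eps_j$ describes its effect accurately only when $n\eps_j$ is large, and the effect is small when $n\eps_j\le1$. For each $n$, only a small part of the total weight lies between these regimes.

\begin{prop}\label{special}
If $A$ is large, and $L$ is large in terms of $A$, then the symbol $b$ of Proposition \ref{model} has the following properties.
\begin{itemize}
\item[(i)] $|W_n(\theta)|<\rho(\theta)^{-n}$ for all $n\ge1$ and $0<\theta<\pi$.
\item[(ii)] For $\theta\in[0,\pi]$ with $\theta\ne\pi/2$, the function $b-Z(\theta)$ has exactly two zeros in $|t|\le\rho(\theta)$, counted with multiplicity.
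\end{itemize}
\end{prop}

\begin{proof}
The constants $C$ and $\xi_1$, and the implied constants, are independent of $A$, $L$, $j$ and $n$. We write $o(1)$ for quantities which tend to $0$ as $L\to\infty$, uniformly in $n$ and $\theta$.

\subsection*{Case 1: $|\xi|\le\xi_1$, for a small fixed $\xi_1$}

By Proposition \ref{model}(iii) and Rouch\'e's theorem, for complex $|z|\le1/(4C_1)$ the function $b-z$ has exactly one zero in $\DD_j^+$, and $|u_j|\le1/4$ there. Denote this zero by $t_j(\xi)$ when $z=Z(\pi/2+\xi)$. The function $\eps_j^{-1}\log(t_j/\omega_j)$ is holomorphic and uniformly bounded on a fixed disk about $\xi=0$. So \eqref{match} and Cauchy's estimates give
\begin{equation}\label{tj}
\log t_j=i\theta_j+i\eps_j\big(\xi+\OO(|\xi|^{N+2})\big),\qquad(\log t_j)'=i\eps_j\big(1+\OO(|\xi|^{N+1})\big).
\end{equation}
We take $\xi_1$ so small that $|Z|\le1/(4C_1)$. By (B3) and Proposition \ref{model}(ii), we have $|b-Z|\ge1/4$ near $\Gamma$ outside the disks. By (B2), Proposition \ref{model}(i) and Hurwitz's theorem, $\rho e^{\pm i\theta}$ are then the only zeros of $b-Z$ in $|t|\le4$ outside the disks. Comparing \eqref{tj} with \eqref{damp} proves (ii) in this case.

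Expanding the contour to $|t|=4$ gives $|W_n-\sum_{j>0}W_{n,j}|\le4^{-n}/50$, where
\[
W_{n,j}=Z'\,\Re\,\frac1{2\pi i}\oint_{\partial\DD_j}\frac{t^{-n-1}\,dt}{b(t)-Z}.
\]
If $n\eps_j\le1$, then $|t|^{-n-1}\le2$ on $\partial\DD_j$, and so
\begin{equation}\label{off}
|W_{n,j}|\le3\cdot\frac{\eps_j}{200}\cdot2\cdot4\le\frac{\eps_j}2 .
\end{equation}
For arbitrary $n$, cut $\DD_j$ along $\Re u_j=-1/2$. The part $\DD_j^+$ yields the residue term \eqref{res} at $t_j$. On the boundary of the other part, $|b-Z|\ge1/(4C_1)$ and $|t|\ge1+\delta\eps_j/2$. With \eqref{tj} we obtain
\begin{equation}\label{on}
\big|W_{n,j}-\eps_j\sin(n\theta_j+n\eps_j\xi)\big|\le\eps_j\big(e^{Cn|\xi|^{N+1}}-1\big)+C\eps_je^{-\delta n\eps_j/4}.
\end{equation}
Put $\Lambda=\rho^{-n}-1\ge e^{cn\xi^N}-1$; we must show that $|W_n|<1+\Lambda$. The total weight is at most $2$. By convexity of the exponential, the first terms on the right of \eqref{on} therefore sum to at most $\Lambda/2$ if $\xi_1$ is small. This fixes $\xi_1$.

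If $n\ge L^{1+1/N}$, we use \eqref{on} for all $j$. Lemma \ref{sigma} gives, for large $L$,
\[
|W_n|\le1-\eps+2Ce^{-\delta n\eps/4}+4^{-n}+\Lambda/2<1+\Lambda .
\]

If $n<L^{1+1/N}$, we use \eqref{off} when $n\eps_j\le1$ and \eqref{on} otherwise. Since the $L_l$ form a geometric progression,
\[
\sum_{j:\ n\eps_j>1}C\eps_je^{-\delta n\eps_j/4}\le\frac CA\sum_{k\ge0}e^{-\delta5^k/4}+CJ\eps\le\frac1{50},
\]
provided that first $A$ and then $L$ are large. This fixes $A$. Thus
\[
|W_n|\le\sum_{n\eps_j\le1}\frac{\eps_j}2+\sum_{n\eps_j>1}\eps_j|\sin(n\theta_j+n\eps_j\xi)|+\frac1{25}+\frac\Lambda2 .
\]
The two sums add up to at most $1+o(1)$, which suffices if $\Lambda\ge1$. If $\Lambda<1$, then $cn\xi^N<1$, and so
\[
n\eps_j|\xi|=\OO(n^{1-1/N}/L)=\OO(L^{-1/N^2}).
\]
The nodes of each level come in pairs $\theta_j,2\theta_j$, and $|\sin v|+|\sin2v|<1.8$ for all real $v$. Hence the two sums add up to at most $0.9+o(1)$, and again $|W_n|<1+\Lambda$.

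\subsection*{Case 2: $|\xi|\ge\xi_1$}

Fix $\rho_1$ with $e^{-c\xi_1^N}<\rho_1<1$. On $|t|\le\rho_1$ we have $tb\to tb_0$ uniformly, and $Z\to Z_0$. For large $L$, the two zeros of $b_0-Z$ in (B2) therefore stay in a compact subset of $|t|<\rho_1$, and $b-Z$ has exactly two zeros in $|t|\le\rho_1$. This proves (ii). Moreover,
\[
W_n=-\frac{Z'}{4\pi i}\oint_{|t|=\rho_1}\frac{t^{-n-1}\,dt}{b-Z}
=-\frac{Z'}{4\pi i}\oint_{|t|=4}\frac{t^{-n-1}\,dt}{b_0-Z}+o(1)\rho_1^{-n}.
\]
By (B2), this is less than $\rho_1^{-n}<\rho^{-n}$ in modulus.
\end{proof}

We now fix $A$, $L$ and $b$, with $L$ also so large that $40J\eps^3\le1$. All constants may depend on them from here on. Choose $R\in(1,2)$ such that $tb$ is holomorphic near $|t|\le R$ and has no zeros in $1<|t|\le R$.

\begin{prop}\label{general}
There is a $\tau>0$ with the following property. Let $a\in\N$ and $0<\beta\le1/a$. Let $\tilde b$ be a symbol matched to $(\beta,1/a)$, such that $t\tilde b$ is a polynomial and $|t\tilde b-tb|\le\tau$ on $|t|\le R$. Then $\tilde b$ has a loop, and its polynomials $p_n$ behave as follows.
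\begin{itemize}
\item[(i)] If $a\notin S$, the hypothesis of Lemma \ref{count}(i) holds for every $n\ge1$.
\item[(ii)] If $a\in S$, the number of non-real zeros of $p_n$ is unbounded.
\end{itemize}
\end{prop}

\begin{proof}
For small $\tau$ the symbol $\tilde b$ has a loop close to that of $b$. In this proof $\rho$, $Z$, $\Phi_n$ and $W_n$ refer to $\tilde b$. As in \eqref{damp}, we have $\Lambda:=\rho^{-n}-1\ge e^{cn\xi^N/2}-1$.

For small $\tau$ and small complex $\xi$, the function $\tilde b-Z$ has one simple zero near each of $\pm i$ and $\omega_{\pm j}$, has no other zeros in $|t|\le R$, and is bounded away from zero on $|t|=R$. By \eqref{match} and Cauchy's estimates, the zero near $\omega_j$ satisfies
\[
\log t_j=i\theta_j+i\psi_j(\xi)+\OO(|\xi|^{N+2}),\qquad(\log t_j)'=i\psi_j'(\xi)+\OO(|\xi|^{N+1}).
\]
Hence, by \eqref{res}, for real $|\xi|\le\xi_2$,
\begin{equation}\label{expand}
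W_n=\Sigma_n(\xi)+\OO\big(e^{Cn|\xi|^{N+1}}-1\big)+\OO(R^{-n}).
\end{equation}
The number $\xi_2>0$ and the constants are uniform in $a$, $\beta$ and $\tilde b$, and remain valid when $\tau$ is decreased.

\subsection*{Case 1: $a\notin S$}

After decreasing $\xi_2$, Lemma \ref{sigma} and \eqref{expand} give
\[
|W_n|\le1+\Lambda/2+\OO(R^{-n}),\qquad 1/n\le|\xi|\le\xi_2 .
\]
In this range $\Lambda\ge cn^{1-N}/2$, so $|W_n|<\rho^{-n}$ for large $n$. If $|\xi|\le1/n$, then $\Sigma_n=\Sigma_n^0+\OO(1/n)$, because $\psi_j=\eps_j\xi+\OO(\xi^2)$. So $|W_n|\le1-\eps+\OO(1/n)<1\le\rho^{-n}$ for large $n$.

Next let $\theta^*\in[0,\pi]$ satisfy $|\theta^*-\pi/2|\ge\xi_2$. By Proposition \ref{special}(ii), there are radii $R_1<R_2<1$ such that the following holds for $\theta$ near $\theta^*$ and small $\tau$: we have $\rho(\theta)\le R_1$, and $\tilde b-Z(\theta)$ has just two zeros in $|t|\le R_2$ and is bounded away from zero on $|t|=R_2$. There $W_n=\OO(R_2^{-n})$, which is less than $\rho^{-n}$ in modulus for large $n$.

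By compactness we obtain $\tau$ and $n_0$, independent of $a$, $\beta$ and $\tilde b$, such that $|W_n|<\rho^{-n}$ on $(0,\pi)$ for all $n\ge n_0$. For $n<n_0$, Lemma \ref{count}(i) requires only finitely many strict inequalities. They hold for $b$ by Proposition \ref{special}(i), and so they hold for $\tilde b$ after a final decrease of $\tau$.

\subsection*{Case 2: $a\in S$}

Fix $\tilde b$ and $k_1\in\N$; the implied constants may now depend on these, and on $a$ and $\beta$. Let $(s_*,x_*)$ run through the sequence of Lemma \ref{dioph}(ii). We choose in turn
\begin{align*}
\varphi_*&=s_*/(\beta x_*^{M-1})+\OO(1)&&\text{with }\varphi_*\equiv\pi/2\pmod{2\pi},\\
x'&=x_*\big(1+\OO(x_*^{M-1-K})\big)&&\text{with }\mu\varphi_*(x')^K/(K+1)\in2\pi\Z,\\
n&=\beta\varphi_*/(\eps x')+\OO(1)&&\text{with }q\mid n\text{ and }n\equiv3\pmod4 .
\end{align*}
The second choice is possible because $\varphi_*x_*^K\asymp x_*^{K+1-M}$, and the third because $q$ is odd. Note that $n\asymp x_*^{-M}$. For $0\le k<k_1$ and $|v|\le1$, consider the point $\xi$ given by
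\[
\varphi=n\eps\xi=\varphi_*+2\pi k+\eps v .
\]
Both $\varphi/\varphi_*$ and $x/x'$ are $1+\OO(x_*^{M-1})$. Hence the additional phase of the marked node satisfies
\begin{equation}\label{marked}
\mu\varphi x^K/(K+1)\in2\pi\Z+\OO(x_*^K).
\end{equation}
Since $s=n\eps x^M=\beta\varphi x^{M-1}$, both $s/s_*$ and $x/x_*$ are $1+\OO(x_*^{M-1-K})$. So each $sg$ differs from its value at $(s_*,x_*)$ by $\OO(x_*^{M-1-K-D})=\OO(x_*^{K+1})$. It follows that, for small $x_*$,
\begin{equation}\label{gain}
x_*^K/3\le x^K-H(s,x,1/a)\le2x_*^K .
\end{equation}

We have $n\xi^N=\OO(x_*^{K+2})$, so \eqref{W} and \eqref{expand} give $\Phi_n=\sin n\theta+\Sigma_n+\OO(x_*^{K+1})$. We evaluate the terms one by one. As $4\mid L_A$, we have $n\xi=L_A\varphi\equiv v\pmod{2\pi}$, and therefore $\sin n\theta=-\cos v$. As $5^{A-l}\equiv1\pmod4$, an unmarked node of level $l$ contributes $\eps_j\cos(v/L_l)$. By \eqref{marked}, the marked node contributes
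\[
\eps(1+\mu x^K)\cos(\eps v)+\OO(x_*^K|v|+x_*^{2K}).
\]
The coding nodes are covered by \eqref{coding}. Altogether,
\begin{align*}
\Phi_n={}&\Big[\frac1A\sum_{l=1}^A\cos\frac v{L_l}-\cos v+4\eps X\cos(\eps v)\sin^2(\eps v)\Big]\\
&+\eps\mu(x^K-H)\cos(\eps v)+\OO(x_*^K|v|+x_*^{K+1}).
\end{align*}
The bracket vanishes at $v=0$, and it is at least $(\frac{11}{24}-\frac1{50}-4J\eps^3)v^2\ge v^2/3$. The error $\OO(x_*^K|v|)$ is at most $v^2/12+\OO(x_*^{2K})$ in modulus. By \eqref{gain}, for small $x_*$ we conclude that
\[
\Phi_n\ge\frac{v^2}4+\frac{\eps\mu}{10}x_*^K\quad(|v|\le1),\qquad\Phi_n=\OO(x_*^K)\quad(v=0).
\]
The factor $-Z'/2$ tends to a positive constant. Thus on each of $k_1$ disjoint intervals $p_n$ is positive, and is smaller at an interior point than at both endpoints. By Lemma \ref{count}(ii), $p_n$ has at least $k_1$ non-real zeros.
\end{proof}

To finish the proof of Theorem \ref{main}, we must produce the symbols $\tilde b$ in a polynomial family with integer coefficients. A rational polynomial which vanishes at $\omega_j$ also vanishes at all of its Galois conjugates, so we rescale $t$ to move the unwanted conjugates away.

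Let $\mathbb K$ be the real subfield of $\Q(e^{2\pi i/(4q)})$, which is a totally real Galois extension of $\Q$. Let
\[
\Pi(t)=\Big((1+t^2)\prod_{j>0}(t-\omega_j)(t-\omega_{-j})\Big)^{N+2}\in\mathbb K[t].
\]
The Taylor coefficients of $Z_0$ at $\pi/2$ are rational, by implicit differentiation. Since $\psi_j'(0)=\eps_j$ is a non-zero rational constant, the series inverse to $e^{i\psi_j(\xi)}-1$ has coefficients in $\Q(i)[\beta,w]$. By Hermite interpolation, there is therefore a polynomial $G\in\mathbb K[t,\beta,w]$ such that a symbol $\tilde b$ is matched to $(\beta,w)$ if and only if
\[
t\tilde b(t)\equiv G(t,\beta,w)\pmod{\Pi(t)} .
\]
Moreover, $G(t,0,w)$ does not depend on $w$.

The field $\mathbb K$ is dense in $\mathbb K\otimes_\Q\R$. So there is an $\alpha\in\mathbb K$ whose conjugates $\alpha^\sigma$ are positive and distinct, with $\alpha^\sigma>2\alpha$ for every automorphism $\sigma\ne1$. The zeros of $\Pi^\sigma(t/\alpha^\sigma)$ have modulus $\alpha^\sigma$, so these polynomials are pairwise coprime. Their product $\widehat\Pi$ lies in $\Q[t]$. By the Chinese remainder theorem there is a unique $U\in\mathbb K[t,\beta,w]$ with $\deg_tU<\deg\widehat\Pi$ and
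\[
U\equiv G^\sigma(t/\alpha^\sigma,\beta,w)\pmod{\Pi^\sigma(t/\alpha^\sigma)}\qquad\text{for all }\sigma .
\]
By uniqueness, $U$ has rational coefficients, and $U_0(t)=U(t,0,w)$ does not depend on $w$.

Since $b$ is matched to $\beta=0$ and $R<2$, the function $(tb(t)-U_0(\alpha t))/\widehat\Pi(\alpha t)$ is holomorphic near $|t|\le R$ and real on the real axis. Truncating its Taylor series and perturbing the coefficients, we find $V\in\Q[t]$ with
\[
|U_0(\alpha t)+\widehat\Pi(\alpha t)V(\alpha t)-tb(t)|\le\tau/2,\qquad|t|\le R .
\]
Choose $a_0\in\N$ such that $|U(\alpha t,\beta,w)-U_0(\alpha t)|\le\tau/2$ for $|t|\le R$, $0\le\beta\le1/a_0$ and $0\le w\le1$. Put
\[
\widetilde Q(t,a)=U\Big(t,\frac1{a_0a},\frac1a\Big)+\widehat\Pi(t)V(t).
\]
We may assume that $\tau$ is less than the modulus of $tb$ at $0$. Then, for every $a\in\N$, the function $\tilde b(t)=\widetilde Q(\alpha t,a)/t$ is a symbol which satisfies the hypotheses of Proposition \ref{general} with $\beta=1/(a_0a)$. That proposition and Lemma \ref{count}(i) give both conclusions of the theorem for $\widetilde Q(\alpha t,a)$; density holds because the points in the lemma have spacing $\pi/n$.

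Finally, let $Q=k\,a^{k'}\widetilde Q$, where $k,k'\in\N$ clear the denominators. Multiplying $t$ or $Q$ by a positive constant only rescales the polynomials $P_m$ and their variable. Hence $Q\in\Z[t,a]$ has the required properties, and Theorem \ref{main} is proved. \qed

\section{Some open problems}\label{open}

There is a wide gap between the short recurrences for which a criterion is known \cite{tz} and those constructed here.

\begin{problem}
Find the least $d$ for which $\mathcal H_d$ is not semialgebraic, and the least $d$ for which membership in $\mathcal H_d$ is undecidable.
\end{problem}

The complement of $\mathcal H_d$ in $\Z[t]$ is recursively enumerable, by Sturm's theorem. Theorem \ref{main} therefore determines the complexity of hyperbolicity exactly: for large $d$ it is $\Pi_1^0$-complete. For eventual hyperbolicity the theorem gives only a lower bound.

\begin{problem}
Is $\mathcal E_d\cap\Z[t]$ a $\Sigma_2^0$-complete set for large $d$?
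\end{problem}

Our polynomials $Q$ have many non-real zeros, whereas those with only positive zeros always generate hyperbolic sequences \cite{bl}. This leaves an intermediate class.

\begin{problem}
Is hyperbolicity of the sequence \eqref{gen} decidable when $Q\in\Z[t]$ has only real zeros, of either sign, and $r$ is part of the input?
\end{problem}

\end{document}
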